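\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Optimal Lotteries for Shared Experiences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tickets are allocated by lottery to agents who belong to unobserved groups, and a group succeeds only if it obtains a ticket for every member. Each agent reports a single number. Let $\kappa$ measure group size relative to supply, let $\alpha$ measure supply relative to demand, and let $g(\alpha)=(1-e^{-\alpha})/\alpha$. Arnosti and Bonet showed that if agents report their group size, the \emph{Weighted Individual Lottery} is $(1-\kappa)g(\alpha)$-efficient and $(1-2\kappa)g(\alpha)$-fair.

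We improve both guarantees for all $\kappa$ and $\alpha$. The efficiency bound becomes tight, and for $\alpha\le 4/5$ the fairness bound becomes $(1-\kappa)/(1+\kappa)$, which is also tight. We derive their conjecture on incentives from the recent proof of Samuels' inequality.

We then introduce the \emph{Calibrated Lottery}. For all $\kappa$ and $\alpha$, it makes truthful reporting a dominant strategy, is exactly fair, and has the same improved efficiency guarantee. No mechanism based on reported group sizes guarantees more than $g(\alpha)$. When $1/\kappa$ and $1/(\alpha\kappa)$ are integers, and either $\alpha\le1/2$ or $\kappa\le(1-\alpha)^2/20$, our guarantee is exactly optimal.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

People who enter lotteries for hiking permits, races or theater seats often want to go together or not at all. Checking who belongs with whom is costly, so many organizers only ask each applicant how many tickets she wants. Every member of a group can then apply, and a group with two winners wastes tickets.

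\citet{AB} modeled this situation, and showed that serving applicants in uniformly random order can be arbitrarily unfair and inefficient. Their remedy, the Weighted Individual Lottery, draws applicants with probability inversely proportional to their request. Their main theorem for this interface states that the outcome is $(1-\kappa)g(\alpha)$-efficient and $(1-2\kappa)g(\alpha)$-fair. Here $\kappa$ bounds the ratio of group size to supply, $\alpha$ bounds the ratio of supply to demand, and
\[g(\alpha)=(1-e^{-\alpha})/\alpha.\]
To our knowledge, these are the best guarantees known for this interface.

\subsection{Concerns with the existing guarantee}

This theorem leaves three questions open. First, it assumes that agents request their group size. Groups of four or more can sometimes do better, and Arnosti and Bonet conjecture a condition under which they cannot. Can the assumption be removed?

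Second, the fairness guarantee stays below $g(\alpha)$ even if groups are tiny compared to supply. Does anonymity of group members really cost this much fairness?

Third, could a different mechanism with the same interface be more efficient?

\subsection{Overview of Model and Results}

We work in the model of \citet{AB}. Our efficiency guarantee is
\begin{equation}\label{eq:eta}
\eta(\kappa,\alpha)=\min\left\{1-\kappa,\ \frac{1-(1-\alpha\kappa)^{1/\kappa-1}}{\alpha}\right\}.
\end{equation}
The second term is the minimum whenever $\kappa\le1/2$. We always have $\eta(\kappa,\alpha)>(1-\kappa)g(\alpha)$, and $\eta(\kappa,\alpha)\to g(\alpha)$ as $\kappa\to0$.

We begin with the Weighted Individual Lottery. Proposition~\ref{prop:conj} proves the conjecture on incentives. Theorem~\ref{thm:iw} shows that the lottery is $\eta(\kappa,\alpha)$-efficient, and that for every fixed $\alpha$ its fairness tends to one as $\kappa\to0$.

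Our main result is Theorem~\ref{thm:cal}. It gives a mechanism in which a truthful group succeeds with one fixed probability, whatever its size and whatever others report, and in which no deviation does better. Theorem~\ref{thm:ub} is a matching impossibility result, which applies even to mechanisms that ignore fairness and incentives. Table~\ref{tab} collects the guarantees.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Mechanism & Efficiency & Fairness & Truthful reports\\
\midrule
Weighted Individual Lottery (2022) & $(1-\kappa)g(\alpha)$ & $(1-2\kappa)g(\alpha)$ & assumed\\
Weighted Individual Lottery (Theorem~\ref{thm:iw}) & $\eta(\kappa,\alpha)$ & $\frac{1-\kappa}{1+\kappa}$ if $\alpha\le\frac45$ & assumed\\
Calibrated Lottery (Theorem~\ref{thm:cal}) & $\eta(\kappa,\alpha)$ & $1$ & dominant\\
Benchmark (Theorem~\ref{thm:ub}) & $\eta(\kappa,\alpha)$ & $1$ & \\
\bottomrule
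\end{tabular}
\caption{Worst-case guarantees when each agent reports one number. The last row is an upper bound, valid for the parameters listed in Theorem~\ref{thm:ub}.}\label{tab}
\end{table}

\section{Related work}

If groups are declared, exact fairness is attainable. \citet{AB} give a fair and $(1-\kappa)$-efficient lottery for that case, and \citet{ArAu} give a group strategyproof, leximin optimal one. Both mechanisms need to know who belongs to which group, while ours does not. From \citet{AB} we also take the representation of the Weighted Individual Lottery by exponential clocks, and the use of an exponential martingale to bound efficiency.

A group that splits its demand into small requests is betting that a sum of independent random variables will reach a threshold. The sharp bound for such bets was conjectured by \citet{Sam} and recently proved by \citet{Ling}. The case of equal means, which contains a conjecture of \citet{Feige}, was settled in the range we need by \citet{Fu}. That case suffices for Proposition~\ref{prop:conj}, which is a short corollary of this work. Theorem~\ref{thm:cal} uses unequal means.

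Our impossibility result concerns a form of the distributed storage problem, which \citet{Alon} connected to the Erd\H{o}s matching conjecture. For $\alpha\le1/2$ we apply a theorem of \citet{Frankl}, whose range was extended for large matchings by \citet{FK}. \citet{CSW} prove the conjecture for a fixed set size and large matchings, whereas we need a fixed matching size and large sets.\footnote{A proof of the full conjecture is claimed by \citet{Mishra}. Later papers, including \citet{CSW}, list it as open, and we do not use it.} For $\alpha>1/2$ we therefore prove the required inequality ourselves. The proof combines the deletion argument of \citet{Ling}, which \citet{WL} also adapt to weighted Bernoulli sums, with an averaging argument in the spirit of \citet{Frankl}.

\section{The model}

\subsection{Agents, Outcomes, Utilities}

There are $k$ tickets and $n>k$ agents, and the agents are partitioned into groups by $\G$. An allocation gives each agent $i$ an integer number $x_i\ge0$ of tickets, with $\sum_ix_i\le k$. A nonempty set $S$ of agents \emph{succeeds} if $\sum_{i\in S}x_i\ge|S|$, and \emph{fails} otherwise. Given a random allocation, $u_G$ denotes the probability that group $G$ succeeds. This is the utility of each of its members.

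\subsection{Performance Criteria}

A random allocation is \emph{$\beta$-efficient} if $\frac1k\sum_{G\in\G}|G|u_G\ge\beta$. It is \emph{$\beta$-fair} if $u_G\ge\beta u_{G'}$ for all groups $G,G'$, and \emph{fair} if it is $1$-fair. For $\kappa,\alpha\in(0,1)$, guarantees are stated over the family
\[I(\kappa,\alpha)=\Big\{(n,k,\G):\ \max_{G\in\G}|G|-1\le\kappa k,\ \ k\le\alpha n\Big\}.\]

\subsection{Actions and Equilibria}

Each agent $i$ submits a positive integer request $a_i$. A mechanism maps the requests to a random allocation, without observing $\G$. Members of a group choose their requests jointly. A choice is \emph{dominant} for $G$ if it maximizes $u_G$ against all requests of the other agents. Under the \emph{group request} strategy, every member of $G$ requests $|G|$. The \emph{group request outcome} is the allocation that results when all groups do so.

\section{Results}

One quantity governs all of our results. For $1\le\ell\le k<n$, define
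\begin{equation}\label{eq:F}
F(n,k,\ell)=\left(1-\frac{\ell}{n}\right)^{(k-\ell+1)/\ell}.
\end{equation}
This is the chance that a group of size $\ell$ is missed by $(k-\ell+1)/\ell$ independent uniform draws, when that number is an integer. The following lemmas are proved in Appendix~\ref{app:prelim}.

\begin{lemma}\label{lem:F}
$F(n,k,\ell)$ is nondecreasing in $\ell$. If $\ell-1\le\kappa k$ and $k\le\alpha n$, then
\[\frac nk\big(1-F(n,k,\ell)\big)\ge\eta(\kappa,\alpha)>(1-\kappa)g(\alpha).\]
\end{lemma}

\begin{lemma}\label{lem:tail}
Let $X_1,\dots,X_N$ be independent and nonnegative, with means satisfying $\sum_j\mu_j+\max_j\mu_j\le1$. Then $\bP(\sum_jX_j<1)\ge\prod_j(1-\mu_j)$.
\end{lemma}

Lemma~\ref{lem:tail} is a consequence of the theorem of \citet{Ling}. It is used only for our results on incentives.

\subsection{Weighted Individual Lottery}

In this mechanism, agent $i$ is drawn at time $a_iX_i$, where the $X_i$ are independent exponentials with mean one. When drawn, she receives her request, or all remaining tickets if there are fewer.

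\subsubsection{Incentives.}

Let $T$ be the first time at which the drawn agents outside $G$ have requested more than $k-|G|$ tickets. \citet{AB} observe that $G$ succeeds exactly when $\sum_{i\in G}a_i\ind{a_iX_i<T}\ge|G|$. Given $T$, the group request succeeds with probability $1-e^{-T}$. Their Conjecture~1 is the first statement below.

\begin{proposition}\label{prop:conj}
Fix $T\le1$. For every group $G$ and all requests $(a_i)_{i\in G}$,
\[\bP\Big(\sum_{i\in G}a_i\ind{a_iX_i<T}\ge|G|\Big)\le1-e^{-T}.\]
For each $T>1$, some requests violate this inequality when $G$ is large enough.
\end{proposition}

Because $T$ is random and may exceed one, this does not make the group request an equilibrium. Section~\ref{sec:cal} resolves that issue with a different mechanism.

\subsubsection{Performance.}

Let $c(\alpha)=1$ for $\alpha\le4/5$, and $c(\alpha)=\log\frac1{1-\alpha}$ for $\alpha>4/5$.

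\begin{theorem}\label{thm:iw}
On every instance in $I(\kappa,\alpha)$, the group request outcome of the Weighted Individual Lottery is $\eta(\kappa,\alpha)$-efficient and $\beta$-fair, where
\[\beta=\max\left\{\frac{1-\kappa}{1+c(\alpha)\kappa},\ \frac{\eta(\kappa,\alpha)}{1+\kappa}\right\}.\]
\end{theorem}

By Lemma~\ref{lem:F}, both guarantees are strictly better than those in Theorem~3 of \citet{AB}, for all $\kappa$ and $\alpha$. The next result shows that they are tight, and that the logarithm cannot be removed.

\begin{proposition}\label{prop:tight}
Consider the worst case of this outcome over $I(\kappa,\alpha)$.
\begin{enumerate}
\item If $1/\kappa$ and $1/(\alpha\kappa)$ are integers, its efficiency is $\eta(\kappa,\alpha)$.
\item If $1/\kappa$ is an odd integer and $\alpha\le4/5$, its fairness is $(1-\kappa)/(1+\kappa)$.
\item For fixed $\alpha$ and $\kappa\to0$, its fairness is at most $1-\big(\log\frac1{1-\alpha}-1-o(1)\big)\kappa$.
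\end{enumerate}
\end{proposition}

\subsubsection{Proof Sketch of Theorem~\ref{thm:iw}.}

Duplicate winners waste tickets, but the waste harms all groups almost equally. To exploit this, we compare two groups in a single run of the lottery. If $\rho_t$ outsiders remain undrawn at time $t$, we value a ticket at $e^{-t}/(\rho_t+1)$. This value is a supermartingale, so the few tickets that separate the deadlines of the two groups are worth no more than the many tickets before them. Appendix~\ref{app:iw} contains the proofs for this subsection.

\subsection{Calibrated Lottery}\label{sec:cal}

The designer now announces a request limit $\ell\le k$, and agents choose from $\{1,\dots,\ell\}$. Call a set $S$ \emph{consistent} if all of its members request $|S|$.

\begin{definition}
Given the requests, a random allocation is \emph{$Q$-calibrated} if every nonempty set of agents fails with probability at least $Q$, and every consistent set fails with probability exactly $Q$.
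\end{definition}

If a mechanism is $Q$-calibrated at every profile, with the same $Q$, then it is fair and the group request is dominant. We will achieve this with $Q=F(n,k,\ell)$.

Our main building block is the \emph{Slot Lottery with target $Q\in(0,1)$}. \emph{Class $b$} consists of the $n_b$ agents who request $b$. It is \emph{active} if $m_b=n_b/b$ is at least one. \emph{Slot $j$} is the interval $[j-1,j]$.
\begin{enumerate}
\item In decreasing order of $b$, give the active classes consecutive intervals $I_b$, starting at $0$. Let $p_{bj}=|I_b\cap[j-1,j]|/m_b$, and end $I_b$ as soon as $\prod_j(1-p_{bj})=Q$.
\item Independently in each slot, choose a uniform point. If it lies in $I_b$, give $b$ tickets to a uniformly random member of class $b$.
\end{enumerate}

The \emph{Calibrated Lottery} sets $Q=F(n,k,\ell)$ and distinguishes three cases.

\medskip\noindent\emph{Case 1: $Q\ge1/2$.} Run the Slot Lottery with target $Q$.

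\medskip\noindent\emph{Case 2: $Q<1/2$ and no class has more than $k$ members.} Collect whole classes, most populous first and with ties broken by request, until at least $n-k$ agents are collected. These agents form one part and the rest form another. Name the parts so that $|P_1|\ge|P_2|$. With probability $Q$, give one ticket to each agent in $P_1$. Otherwise, give one ticket to each agent in $P_2$, and run the Slot Lottery on $P_1$ with target $Q/(1-Q)$.

\medskip\noindent\emph{Case 3: $Q<1/2$ and a class $C$, with request $b$, has $N>k$ members.} With probability $1-Q$, give one ticket to each agent outside $C$. Let $y$ be the number of tickets left, $D=\lfloor y/b\rfloor$, and $p=\min\{b/N,1/(D+1)\}$. Hold $D$ independent draws. With probability $pN/b$, a draw gives $b$ tickets to a uniformly random member of $C$. Finally, let $Q_0=\E[(1-p)^D]$, and cancel all tickets of $C$ with independent probability $(Q-Q_0)/(1-Q_0)$.

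\subsubsection{Incentives and Performance.}

\begin{theorem}\label{thm:cal}
Let $1\le\ell\le k<n$. At every profile of requests, the Calibrated Lottery is well defined, uses at most $k$ tickets, and is $F(n,k,\ell)$-calibrated.

Hence, if $\ell=\lfloor\kappa k\rfloor+1$, then on every instance in $I(\kappa,\alpha)$ the group request is dominant for every group, and the group request outcome is fair and $\eta(\kappa,\alpha)$-efficient.
\end{theorem}

\subsubsection{Proof Sketch of Theorem~\ref{thm:cal}.}

Because classes are sorted, the slots that might award $h$ or more tickets form an initial segment. This segment needs no more slots than it would if those classes were merged into one. Summing over $h$ and using concavity bounds the number of tickets by $k$.

A deviating group collects a sum of independent awards, one from each slot. When $Q\ge1/2$, Lemma~\ref{lem:tail} applies and shows that the deviation is unprofitable. When $Q<1/2$, tickets are plentiful enough to serve entire classes at one ticket per person. Such classes are of no use to a deviator, since each member placed in them earns at most her own ticket. The complete proof is in Appendix~\ref{app:cal}.

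\subsection{Limits of the Interface}

\begin{theorem}\label{thm:ub}
Suppose that the group request outcome of some mechanism is $\beta$-efficient on every instance in $I(\kappa,\alpha)$. Then $\beta\le g(\alpha)$. Suppose in addition that $1/\kappa$ and $1/(\alpha\kappa)$ are integers, and that $\alpha\le1/2$ or $\kappa\le(1-\alpha)^2/20$. Then $\beta\le\eta(\kappa,\alpha)$.
\end{theorem}

In the hard instances all groups have the same size, so the requests reveal nothing. The difficulty is to show that no way of splitting the tickets beats awarding them in full blocks. The proof is in Appendix~\ref{app:ub}.

\section{Discussion}

Not knowing the groups costs a factor of about $g(\alpha)$ in efficiency, and this cost is unavoidable. It need not cost anything in fairness or incentives.

The two mechanisms have different strengths. The Calibrated Lottery needs a bound on group size, and it discards tickets to equalize chances even on easy instances. The Weighted Individual Lottery is simpler, and is fairer than was known. For the Big Sur Marathon figures used by \citet{AB} ($k=702$, $n\ge1296$, groups of at most $15$), its fairness guarantee rises from $74\%$ to $96\%$.

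Some gaps remain. We have not determined the exact optimal efficiency when $1/\kappa$ or $1/(\alpha\kappa)$ is not an integer, or when $\alpha>1/2$ and $\kappa>(1-\alpha)^2/20$. There we only know that it lies between $\eta(\kappa,\alpha)$ and $g(\alpha)$, which differ by at most $\kappa$. The Erd\H{o}s matching conjecture would remove the second restriction. For $\alpha>4/5$, we have located the coefficient of $\kappa$ in the unfairness of the Weighted Individual Lottery only between $\log\frac1{1-\alpha}-1$ and $\log\frac1{1-\alpha}+1$.

\appendix

\section{Preliminaries}\label{app:prelim}

The function $\varphi(x)=(x-1)\log\frac{x}{x-1}$ increases from $0$ to $1$ on $(1,\infty)$, and $\varphi(2)=\log2$. We have
\begin{equation}\label{eq:logF}
-\log F(n,k,\ell)=\frac{k+1-\ell}{n-\ell}\,\varphi(n/\ell).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Since $k+1\le n$, both factors in \eqref{eq:logF} are nonincreasing in real $\ell\in[1,k+1)$. This proves monotonicity. Because $(1-x)^{1/x}$ is decreasing,
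\[F(n,k,\ell)\le F(n,k,\kappa k+1)\le(1-\kappa k/n)^{1/\kappa-1}.\]
Let $\psi(t)=1-(1-\kappa t)^{1/\kappa-1}$, so that $\psi(0)=0$ and $\psi'(0)=1-\kappa$. This function is concave if $\kappa\le1/2$ and convex otherwise. In both cases $\psi(t)/t\ge\min\{1-\kappa,\psi(\alpha)/\alpha\}=\eta(\kappa,\alpha)$ for $0<t\le\alpha$. Taking $t=k/n$ gives the first inequality. The second holds because $g(\alpha)<1$ and $\psi(\alpha)\ge1-e^{-\alpha(1-\kappa)}>(1-\kappa)(1-e^{-\alpha})$.
\end{proof}

\begin{fact}[\citealp{Ling}, Theorem 1.1]\label{fact:ling}
Let $X_1,\dots,X_N$ be independent and nonnegative, with means $\mu_1\le\dots\le\mu_N$ whose sum is less than one. Let $D_i=1-\sum_{j<i}\mu_j$ and $q_i=\prod_{j\ge i}(1-\mu_j/D_i)$. Then $\bP(\sum_jX_j<1)\ge\min_{1\le i\le N}q_i$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Sort the means. We may assume that $\mu_N>0$. Since $q_1=\prod_j(1-\mu_j)$, it suffices to show that $q_{i+1}\ge q_i$ for $i<N$. Let $f(y)=\prod_{j>i}(1-\mu_j/y)$. For $y\ge D_{i+1}$, the hypothesis gives $y-\mu_N\ge\sum_{j>i}\mu_j$, so
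\[(\log f)'(y)=\sum_{j>i}\frac{\mu_j}{y(y-\mu_j)}\le\frac1y.\]
Therefore $q_{i+1}=f(D_{i+1})\ge f(D_i)D_{i+1}/D_i=q_i$.
\end{proof}

\section{Weighted Individual Lottery}\label{app:iw}

\subsection{Incentives}

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
Let $T<1$ and let $K$ be a large integer. The indicator $\ind{a_iX_i<T}$ is distributed as the maximum of $K$ independent Bernoulli variables with parameter $1-e^{-T/(Ka_i)}$, and this maximum is at most their sum. Multiply each of these variables by $a_i/|G|$. We obtain $N=K|G|$ independent variables, each with mean at most $T/N$. Once $T+T/N\le1$, Lemma~\ref{lem:tail} shows that $G$ fails with probability at least $(1-T/N)^N$, which tends to $e^{-T}$. The case $T=1$ follows by continuity.

If $T>1$, let every member request $a=\lceil\sqrt{|G|}\rceil$. As $|G|\to\infty$, the variable $|G|^{-1}\sum_ia\ind{aX_i<T}$ has mean tending to $T$ and variance at most $aT/|G|\to0$. So the success probability tends to one.
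\end{proof}

\subsection{Performance}

Let $s\le k$ be the largest group size, and let $d=s-1$. Fix a group $A$ of size $a$, and call the other agents outsiders. At time $t$, let $S_t$ be the total request of the drawn outsiders. Let $\rho_t$ be the number of undrawn outsiders, and let $\Lambda_t\le\rho_t$ be the sum of their rates $1/a_i$. Put $T_A=\inf\{t:S_t>k-a\}$. The first member of $A$ is drawn at an independent exponential time with mean one, so
\[u_A=1-\E e^{-T_A}=\E\int_0^{T_A}e^{-t}\,dt.\]
For $t<T_A$ we have $1\le n-k\le\rho_t\le n-a$. Also, $S_{T_A}\le y$, where $y=k-a+s$.

By the \emph{drift} of a process we mean its infinitesimal expected rate of change. All processes below are bounded functions of time and of a finite Markov chain, so Dynkin's formula and optional stopping apply.

\begin{lemma}\label{lem:lower}
$u_A\ge1-F(n,k,s)$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $(n-a)(e^{\theta s}-1)/s=1$. Since $(e^{\theta x}-1)/x$ is increasing, the drift of $e^{\theta S_t-t}$ is
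\[e^{\theta S_t-t}\Big(\sum_{i\text{ undrawn}}\frac{e^{\theta a_i}-1}{a_i}-1\Big)\le0,\]
where the sum is over outsiders. Hence $\E e^{-T_A}\le e^{-\theta(k-a+1)}$. Moreover,
\[\theta(k-a+1)=\frac{k-a+1}{n-a}\,\varphi\Big(1+\frac{n-a}{s}\Big).\]
Both factors are nonincreasing in $a$, and at $a=s$ their product is $-\log F(n,k,s)$.
\end{proof}

\begin{lemma}\label{lem:price}
Let $W_t=e^{-t}/(\rho_t+1)$. Before $T_A$, the drift of $W$ is nonpositive. For any stopping time $\sigma\le T_A$,
\begin{align}
\E\int_0^\sigma e^{-t}\,dt&\ge\E[S_\sigma W_\sigma],\label{eq:before}\\
\E\int_\sigma^{T_A}e^{-t}\,dt&\le\E[(y-S_\sigma)W_\sigma\ind{\sigma<T_A}].\label{eq:after}
\end{align}
\end{lemma}

\begin{proof}
When an outsider is drawn, $W$ jumps to $e^{-t}/\rho=W+W/\rho$. So its drift is $-\delta W$, where $\delta=1-\Lambda/\rho\ge0$. Each undrawn outsider adds $a_i$ to $S$ at rate $1/a_i$. The drift of $SW$ is therefore
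\[-\delta SW+\rho\cdot e^{-t}/\rho\le e^{-t},\]
which gives \eqref{eq:before}. The drift of $(y-S)W$ is $-\delta(y-S)W-e^{-t}\le-e^{-t}$. This process is nonnegative at $T_A$, which gives \eqref{eq:after}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $h=\sum_{j=n-k}^{n-s}1/j$. For any two groups $A$ and $B$,
\[\frac{u_A}{u_B}\le\frac{k+d\max\{1,h-1\}}{k-d}.\]
\end{lemma}

\begin{proof}
Let $b=|B|$. Let $N_A(t)$ and $N_B(t)$ count the drawn members of $A$ and $B$, and let $R_t$ be the total request of all other drawn agents. Then $T_A$ is the time at which $S=R+bN_B$ exceeds $k-a$, and $T_B$ is the time at which $R+aN_A$ exceeds $k-b$. We may couple $N_A$ and $N_B$ as we like, provided that they stay independent of the other agents.

These counts increase at rates $\lambda_A=1-N_A/a$ and $\lambda_B=1-N_B/b$. Let them jump together at rate $\min\{\lambda_A,\lambda_B\}$, and separately at the remaining rates. When the counts are equal, the larger group has the weakly larger rate, so its count is never behind. Thus $D=aN_A-bN_B$ is always nonpositive if $a\le b$, and always nonnegative if $a>b$.

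Let $\sigma=\min\{T_A,T_B\}$, and define
\[J=\E\int_0^\sigma e^{-t}\,dt\le u_B,\qquad P=\E[W_\sigma\ind{\sigma<T_A}],\qquad V=\E[\max\{D_\sigma,0\}W_\sigma].\]
If $\sigma<T_A$, then $S_\sigma\ge k-b+1-D_\sigma$. Lemma~\ref{lem:price} gives
\[J\ge(k-b+1)P-V,\qquad u_A-J\le\big(y-(k-b+1)\big)P+V.\]
Since $y\ge k-b+1$, we can eliminate $P$ to get
\begin{equation}\label{eq:JV}
u_A\le\frac{k-a+s}{k-b+1}\,(J+V).
\end{equation}
If $a\le b$, then $V=0$ and the fraction is at most $(k+d)/(k-d)$, as required.

Now let $\Delta=a-b\in\{1,\dots,d\}$. The drift of $DW$ has two parts. The first is $D$ times the drift of $W$, which is nonpositive. The second weights each jump of $D$ by the new value of $W$. This value is $e^{-t}/\rho$, except when $N_A$ jumps alone, in which case the value is smaller and the jump is positive. So the drift is at most
\[(a\lambda_A-b\lambda_B)\frac{e^{-t}}{\rho}=(\Delta-N_A+N_B)\frac{e^{-t}}{\rho}\le\Delta\frac{e^{-t}}{\rho}.\]
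Writing $\nu_j=\E\int_0^\sigma e^{-t}\ind{\rho_t=j}\,dt$, we obtain $V\le\Delta\sum_{j=n-k}^{n-a}\nu_j/j$ and $J=\sum_{j=n-k}^{n-a}\nu_j$.

We claim that $\nu_{j-1}\le\nu_j$ in this range. The count $\rho$ moves from $j$ to $j-1$ at rate $\Lambda_t$, and the new total rate is some $\Lambda'\ge\Lambda_t-1$. The expected discounted length of the following stay, valued at time zero, is at most $e^{-t}/(\Lambda'+1)\le e^{-t}/\Lambda_t$. Multiplying by the rate $\Lambda_t$ and integrating over $\{t<\sigma:\rho_t=j\}$ proves the claim.

Because $\nu_j$ is nondecreasing and $1/j$ is decreasing, Chebyshev's sum inequality gives
\[V\le\frac{\Delta J}{k-a+1}\sum_{j=n-k}^{n-a}\frac1j\le\frac{\Delta Jh}{k-d}.\]
The last step replaces an average of $1/j$ by the average over a shorter initial segment. Since $b\le s-\Delta$, the fraction in \eqref{eq:JV} equals $1+\frac{d-\Delta}{k-b+1}\le\frac{k}{k-d+\Delta}$. Hence
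\[\frac{u_A}{u_B}\le\frac{k}{k-d}\cdot\frac{k-d+\Delta h}{k-d+\Delta}.\]
If $h\le1$, this is at most $k/(k-d)$. Otherwise it is largest at $\Delta=d$, where it equals $(k+d(h-1))/(k-d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iw}]
By Lemmas~\ref{lem:lower} and~\ref{lem:F}, every group has $u_A\ge\frac kn\eta(\kappa,\alpha)$. This proves the efficiency guarantee. Taking $\sigma=0$ in \eqref{eq:after} gives
\[u_A\le\min\Big\{1,\frac{k-a+s}{n-a+1}\Big\}\le\frac{k+d}{n}\le\frac kn(1+\kappa).\]
So the outcome is $\eta(\kappa,\alpha)/(1+\kappa)$-fair.

For the other fairness bound we use Lemma~\ref{lem:compare} and $d\le\kappa k$. We may assume $s\ge2$. We always have $h\le1+\log\frac{n}{n-k}\le1+\log\frac1{1-\alpha}$. If $\alpha\le4/5$, put $j_0=n-k\ge n/5$. By convexity of $1/x$,
\[h\le\sum_{j=j_0}^{5j_0-2}\frac1j\le\log\frac{5j_0-3/2}{j_0-1/2}\le\log7<2.\]
In both cases $\max\{1,h-1\}\le c(\alpha)$.
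\end{proof}

\subsubsection{Tightness}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
(1) Write $\kappa=1/q$ and $\alpha=q/m$. Take $m$ groups of size $\ell$ and $k=q\ell-1$. This instance is in $I(\kappa,\alpha)$. A group succeeds exactly when it contains one of the first $q-1$ agents drawn. As $\ell\to\infty$, this has probability tending to $1-(1-1/m)^{q-1}$, while $n/k\to1/\alpha$.

(2) We use the instance that \citet{AB} give for their Group Lottery: $k=1/\kappa$, one single agent, and $m-1$ couples, with $m\to\infty$. Each of the first $k$ draws selects a given group with probability $(1+o(1))/m$. The single agent succeeds if she is among the first $(k+1)/2$ agents drawn. Up to an event of probability $O(m^{-2})$, a couple succeeds exactly when it has a member among the first $(k-1)/2$. The ratio of utilities tends to $(k-1)/(k+1)$.

(3) Let $L=\log\frac1{1-\alpha}$. Take $k=\lfloor\alpha n\rfloor$, one group of size $s=\lfloor\kappa k\rfloor$, and $n-s$ single agents, with $n\to\infty$. The large group succeeds with probability $(k-s+1)/(n-s+1)\to\alpha(1-\kappa)/(1-\alpha\kappa)$.

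The times at which its members are drawn converge to the points $\Gamma_1<\Gamma_2<\cdots$ of a Poisson process with rate one. By the law of large numbers, the $j$th of these members is served in full with limiting probability
\[\bP\big((1-\alpha\kappa)(1-e^{-\Gamma_j})<\alpha(1-j\kappa)\big).\]
As $\kappa\to0$ this tends to $\bP(\Gamma_j<L)$, and $\sum_j\bP(\Gamma_j<L)=L$. By Fatou's lemma, the large group takes at least $(L-o(1))\kappa k$ tickets in expectation. A single agent therefore has limiting utility at most $\alpha(1-(L-o(1))\kappa)/(1-\alpha\kappa)$. Dividing by the utility of the large group gives the claim.
\end{proof}

\section{Calibrated Lottery}\label{app:cal}

Throughout this appendix, let
\[m=n/\ell>1,\qquad r=(k-\ell+1)/\ell\in(0,m-1],\]
so that $F(n,k,\ell)=(1-1/m)^r$. We will use the logarithmic mean of $M$ and $M-1$,
\[\lambda(M)=\frac1{\log\frac{M}{M-1}}=\int_0^1M^t(M-1)^{1-t}\,dt,\qquad\lambda(1)=0.\]
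The integral shows that $\lambda$ is increasing and strictly concave on $[1,\infty)$, with $M-1\le\lambda(M)<M$. For $M>1$ we have $\lambda'(M)=\lambda(M)^2/(M(M-1))$.

\subsection{The Slot Lottery}

\begin{lemma}\label{lem:capacity}
If $F(n,k,\ell)\le Q<1$, then the Slot Lottery with target $Q$ never awards more than $k$ tickets.
\end{lemma}

\begin{proof}
For $h\in\{1,\dots,\ell\}$, let $M_h$ be the sum of $m_b$ over active classes with $b\ge h$. Then $M_h\in\{0\}\cup[1,\infty)$ and $\sum_hM_h\le n$. Let $\tau=r/\lambda(m)=-\log F(n,k,\ell)$. Put $J_h=0$ if $M_h=0$, and otherwise put $J_h=\max\{1,\lceil\tau\lambda(M_h)\rceil\}$. In the latter case $(1-1/M_h)^{J_h}\le e^{-\tau}\le Q$.

We claim that the intervals $I_b$ with $b\ge h$ lie in $[0,J_h]$. For comparison, divide $[0,J_h]$ among the same classes, in the same order, into intervals $I_b'$ of length $J_hm_b/M_h$. The resulting probabilities $p'_{bj}$ sum to $J_h/M_h$ over $J_h$ slots. By the inequality of arithmetic and geometric means,
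\[\prod_j(1-p'_{bj})\le(1-1/M_h)^{J_h}\le Q.\]
Enlarging an interval can only lower this product. So if $I_b$ starts no later than $I'_b$, it also ends no later. The claim follows by induction over classes.

At most $J_h$ slots can therefore award $h$ or more tickets, and the total award is at most $\sum_hJ_h$. Let
\[H(M)=1+\tau\big[\lambda(m)+\lambda'(m)(M-m)\big].\]
We check that $J_h<H(M_h)$. If $M_h>1$, then $J_h<1+\tau\lambda(M_h)\le H(M_h)$ by concavity. If $M_h=1$, then $J_h=1+\tau\lambda(1)<H(1)$ by strict concavity. If $M_h=0$, then $J_h=0$ and
\[H(0)=1-\frac{r}{m-1}\big(\lambda(m)-(m-1)\big)>0.\]
Since $H$ is affine and increasing, $\sum_hJ_h<\ell H(m)=\ell(1+r)=k+1$.
\end{proof}

\begin{lemma}\label{lem:slot}
If $1/2\le Q<1$, then the Slot Lottery with target $Q$ is $Q$-calibrated.
\end{lemma}

\begin{proof}
A consistent set of size $b$ lies in class $b$, which is then active. The set wins slot $j$ with probability $p_{bj}$, and it succeeds if and only if it wins some slot. So it fails with probability $Q$.

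Fix an active class, and let $p=\max_jp_{bj}<1$. Applying $x\le-\log(1-x)$ in all slots but one gives
\begin{equation}\label{eq:safe}
\sum_jp_{bj}+p\le2p+\log(1-p)-\log Q\le1-\log2-\log Q\le1.
\end{equation}
For inactive classes, set $p_{bj}=0$.

Now let $S$ be any nonempty set, with a fraction $w_b$ of its members in class $b$. Let $X_j$ be the number of tickets that $S$ receives from slot $j$, divided by $|S|$. The $X_j$ are independent, with means $\mu_j=\sum_bw_bp_{bj}$. Averaging \eqref{eq:safe} gives $\sum_j\mu_j+\max_j\mu_j\le1$. By Lemma~\ref{lem:tail} and the concavity of the logarithm, $S$ fails with probability at least
\[\prod_j(1-\mu_j)\ge\prod_b\prod_j(1-p_{bj})^{w_b}\ge Q.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cal}}

The second statement follows from the first and Lemma~\ref{lem:F}. Case~1 of the first statement follows from Lemmas~\ref{lem:capacity} and~\ref{lem:slot}. So assume that $Q=(1-1/m)^r<1/2$.

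Since $Q\ge e^{-\varphi(m)}$, we have $Q>1/e$ and $m>2$. The function $\lambda$ is concave and at least $M-1$, so its slope is at least one. As $Q<1/2$ and $\lambda(2)=1/\log2$, we get $r>\lambda(m)\log2\ge1+(m-2)\log2$. Using $\log2>2/3$, we conclude that
\begin{equation}\label{eq:plenty}
r>\frac m2>1\qquad\text{and}\qquad\frac{n-k-1}{\ell}=m-1-r<\frac{r-1}{2}.
\end{equation}
For $\ell<N\le n$, Bernoulli's inequality gives
\begin{equation}\label{eq:bern}
1-\ell/N\le(1-1/m)^{n/N}.
\end{equation}

\medskip\noindent\emph{Case 2.} We first check that both parts have at most $k$ agents. This is clear for the uncollected agents. The collected agents either form a single class, or number at most $2(n-k-1)$. The latter is at most $k$ by \eqref{eq:plenty}.

Let $N=|P_1|\ge n/2$. When $P_2$ is served, $K=k-(n-N)<N$ tickets remain. By \eqref{eq:plenty}, $K-\ell+1=\ell r-(n-N)>0$, so $K\ge\ell$. By \eqref{eq:bern},
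\[F(N,K,\ell)\le(1-1/m)^{m-(m-r)n/N}\le(1-1/m)^{2r-m}\le4Q^2\le\frac{Q}{1-Q}.\]
The third inequality uses $(1-1/m)^m\ge1/4$. Moreover, $Q/(1-Q)\in(1/2,1)$. By Lemmas~\ref{lem:capacity} and~\ref{lem:slot}, the Slot Lottery on $P_1$ fits within $K$ tickets and is $Q/(1-Q)$-calibrated.

A set contained in $P_2$ fails with probability exactly $Q$. Now let $S$ meet $P_1$. When $P_2$ is served, its members hold one ticket each, so $S$ fails exactly when $S\cap P_1$ does. Thus $S$ fails with probability at least $(1-Q)\cdot Q/(1-Q)=Q$. If $S$ is consistent, then $S\subseteq P_1$ and equality holds.

\medskip\noindent\emph{Case 3.} Let $N_0=n-N\le n-k-1$. By \eqref{eq:plenty}, $N_0<\ell r$, so both possible values $y\in\{k,k-N_0\}$ satisfy $\ell\le y<N$. The draws use at most $y$ tickets.

Suppose for now that $Q_0\le Q$. A set disjoint from $C$ fails with probability exactly $Q$. For a nonempty $S\subseteq C$, each draw awards $p|S|$ tickets to $S$ in expectation, and $(D+1)p\le1$. By Lemma~\ref{lem:tail}, given $y$ and before cancellation, $S$ fails with probability at least $(1-p)^D$. Equality holds if $S$ is consistent. After cancellation, the failure probability is therefore at least $Q$, with equality for consistent sets. Finally, agents outside $C$ hold at most one ticket each, so a set $S$ that meets $C$ fails whenever $S\cap C$ does.

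It remains to prove that $Q_0\le Q$. We claim that
\[(1-p)^D\le F(N,y,b)\le F(N,y,\ell).\]
The second inequality is Lemma~\ref{lem:F}. If $p=b/N$, the first follows from $D\ge(y-b+1)/b$. Otherwise $D+1\ge N/b$, so $-\log(1-p)^D=\varphi(D+1)\ge\varphi(N/b)$, and it follows from \eqref{eq:logF}.

Let $z=N_0/N$, $\theta=r/m\in(1/2,1)$, and $v=-mz\log(1-1/m)\ge0$. By \eqref{eq:bern},
\[F(N,k,\ell)\le Qe^{-\theta v},\qquad F(N,k-N_0,\ell)\le Qe^{-\theta v}e^{v}.\]
The lemma of \citet{Hoef} for a Bernoulli variable gives $Q+(1-Q)e^v\le e^{(1-Q)v+v^2/8}$. Hence
\[Q_0\le Qe^{-\theta v}\big(Q+(1-Q)e^v\big)\le Q\exp\big(-(\theta-1+Q)v+v^2/8\big),\]
and it suffices to show that $v\le8(\theta-1+Q)$.

We have $z\le\frac{n-k-1}{k+1}=\frac{m-1-r}{r+1}$ and $-m\log(1-1/m)\le\frac m{m-1}\le\frac{r+1}r$. By \eqref{eq:plenty}, it follows that $v<\frac{r-1}{2r}$. On the other hand, Taylor's formula and the bound $(1-\xi)^{r-2}\ge(1-\xi)^r\ge1-r\xi$ give
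\[\theta-1+Q=r(r-1)\int_0^{1/m}\Big(\frac1m-\xi\Big)(1-\xi)^{r-2}\,d\xi\ge\frac{r-1}{r}\,\theta^2\Big(\frac12-\frac\theta6\Big)\ge\frac{r-1}{12r}.\]
Since $8/12>1/2$, the proof is complete.\qed

\section{Limits of the Interface}\label{app:ub}

\subsection{An inequality for weighted Bernoulli sums}

Let $Z=\sum_iw_iB_i$ be a finite sum, where $w_i\in(0,1]$ and the $B_i$ are independent Bernoulli variables with parameter $p\in(0,1)$. Let $\mu=\E[Z\mid Z<1]$. The next lemma is Ling's deletion argument, specialized to equal probabilities.

\begin{lemma}\label{lem:delete}
$\bP(Z<1)\ge(1-p)^{(\E Z-\mu)/(p(1-\mu))}$.
\end{lemma}

\begin{proof}
We use induction on the number of terms. The empty sum is trivial. Since
\[\sum_iw_i\operatorname{Cov}(Z,B_i\mid Z<1)=\operatorname{Var}(Z\mid Z<1)\ge0,\]
some index $i$ has nonnegative conditional covariance. Let $Z'=Z-w_iB_i$. For this index,
\[\mu':=\E[Z'\mid Z'<1]=\E[Z\mid Z<1,B_i=0]\le\mu.\]
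Let $\pi=\bP(Z\ge1\mid Z'<1)\le p$. Then $\mu'+pw_i=\E[Z\mid Z'<1]\ge(1-\pi)\mu+\pi$. By concavity of the logarithm,
\[1-\pi\ge(1-p)^{\pi/p}\ge(1-p)^{(\mu'+pw_i-\mu)/(p(1-\mu))}.\]
The induction hypothesis, together with $\E Z'\ge\mu'$ and $\mu'\le\mu$, gives
\[\bP(Z'<1)\ge(1-p)^{(\E Z'-\mu')/(p(1-\mu))}.\]
The product of the two left sides is $\bP(Z<1)$, and the exponents add up to the one claimed.
\end{proof}

\begin{lemma}\label{lem:threshold}
Let $r$ and $M$ be positive integers with $r<M\le2r+1$ and $(M-r)^2\ge20M$. If $\sum_iw_i<r+1$ and $p\le1/M$, then $\bP(Z<1)\ge(1-p)^r$.
\end{lemma}

\begin{proof}
For an increasing event that depends on finitely many independent bits with parameter $x$, the ratio $\log\bP_x/\log x$ is nonincreasing in $x$ \citep[Theorem~2.38]{Grim}. The event $\{Z<1\}$ is increasing in the bits $1-B_i$, so it suffices to treat $p=1/M$. Note that $M-r\ge20$. Call an index \emph{large} if $w_i\ge4/5$, and \emph{small} otherwise.

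\medskip\noindent\emph{Suppose that fewer than $r$ indices are large.} If $\mu\ge1/(M-r)$, then $\E Z-rp<p\le\mu(1-rp)$. The exponent in Lemma~\ref{lem:delete} is then at most $r$, and we are done.

Otherwise, let $Y$ be the contribution of the small indices to $Z$. For small $i$, we have $\bP(B_i=1,Z<1)\ge p\,\bP(Z\le1/5)$. By Markov's inequality,
\[\mu\ge\E Y\cdot\bP(Z\le1/5\mid Z<1)\ge(1-5\mu)\E Y\ge\E Y/2.\]
Thus $\E Y<2/(M-r)$. The nonnegative variable $Y^2-\sum_{i\text{ small}}w_i^2B_i$ has mean at most $(\E Y)^2$. When $Y\ge1$, it is at least $Y(Y-4/5)\ge1/5$. Hence
\[\bP(Y\ge1)\le5(\E Y)^2\le20/(M-r)^2\le p.\]
We have $Z<1$ whenever $Y<1$ and $B_i=0$ for all large $i$. This has probability at least $(1-p)^r$.

\medskip\noindent\emph{Suppose that at least $r$ indices are large.} Label $r$ of them $1,\dots,r$. Put $d_i=1-w_i\in[0,1/5]$ and $D=\sum_{i\le r}d_i\le r/5$. Now let $Y$ be the contribution of all other indices, whose total weight is less than $1+D$. Considering the outcomes in which at most one of $B_1,\dots,B_r$ equals one, we get
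\[\bP(Z<1)\ge(1-p)^r\Big[\bP(Y<1)+\frac1{M-1}\sum_{i\le r}\bP(Y<d_i)\Big].\]
So it suffices to show that $\sum_{i\le r}\bP(Y<d_i)\ge(M-1)\bP(Y\ge1)$.

Give each of the other indices one of $M$ colors, independently and uniformly. The total weight $Y_c$ of color $c$ is distributed as $Y$. Let $j$ be the number of colors with $Y_c\ge1$, and let $N$ be the number of pairs $(i,c)$ with $i\le r$ and $Y_c<d_i$. We show that $N\ge j(M-1)$ for every coloring. Taking expectations then completes the proof.

The case $j=0$ is trivial. If $j=1$, the other $M-1\ge r$ colors have total weight less than $D$. Label them by the residues modulo $M-1$. For each shift $t$ we have $\sum_{i\le r}Y_{i+t}<\sum_{i\le r}d_i$, so some pair $(i,i+t)$ is counted. Different shifts give different pairs, so $N\ge M-1$.

If $j\ge2$, the other $M-j$ colors have total weight less than $D+1-j$. Sum $d_i-Y_c$ over $i\le r$ and over these colors. Counted pairs contribute at most $1/5$ each, and the others contribute at most zero. Therefore
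\[\frac N5\ge(M-j)D-r(D+1-j)=r(j-1)+(M-r-j)D\ge(j-1)(r-D)\ge\frac45r(j-1).\]
It follows that $N\ge2rj\ge j(M-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ub}}

\begin{fact}[\citealp{Frankl}]\label{fact:frankl}
If $n\ge(2r+1)\ell-r$, then a family of $\ell$-subsets of an $n$-set with no $r+1$ pairwise disjoint members has size at most $\binom n\ell-\binom{n-r}\ell$.
\end{fact}

We first prove the second statement. Write $\kappa=1/q$ and $\alpha=q/m$, with integers $2\le q<m$, and let $r=q-1$. Let $n=m\ell$ and $k=q\ell-1$. Every partition into groups of size $\ell$ gives an instance in $I(\kappa,\alpha)$. All of these partitions lead to the same requests, and hence to the same random allocation.

Let $f_\ell$ be the largest fraction of $\ell$-subsets of agents that succeed under a feasible allocation. Averaging over a uniformly random partition shows that $\beta\le\frac nkf_\ell$. Since $n/k\to1/\alpha$ as $\ell\to\infty$, it suffices to show that
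\begin{equation}\label{eq:goal}
\limsup_{\ell\to\infty}f_\ell\le1-(1-1/m)^r.
\end{equation}

Suppose that $\alpha\le1/2$, so $m\ge2r+2$. No $r+1$ disjoint $\ell$-sets can all succeed, because this would take $k+1$ tickets. Fact~\ref{fact:frankl} gives $f_\ell\le1-\binom{n-r}\ell/\binom n\ell$, which implies \eqref{eq:goal}.

Suppose instead that $\alpha>1/2$ and $\kappa\le(1-\alpha)^2/20$. Then $(m-q)^2\ge20m^2/q\ge20m$, so $M=m-1$ satisfies the hypotheses of Lemma~\ref{lem:threshold}. Take an allocation $x$ that attains $f_\ell$, and let $w_i=\min\{x_i/\ell,1\}$, omitting zero weights from $Z$. These weights sum to less than $r+1$.

Fix $p\in(1/m,1/M]$, and sample each agent independently with probability $p$. If the sample has at least $\ell$ members, then a uniformly random $\ell$-subset of it succeeds with probability $f_\ell$, and in that event $Z\ge1$. By Lemma~\ref{lem:threshold},
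\[f_\ell\cdot\bP\big(\mathrm{Binomial}(m\ell,p)\ge\ell\big)\le\bP(Z\ge1)\le1-(1-p)^r.\]
Letting $\ell\to\infty$ and then $p\downarrow1/m$ gives \eqref{eq:goal}.

Finally, let $\kappa$ and $\alpha$ be arbitrary. For large $q$ and $m=\lceil q/\alpha\rceil$, we have $I(1/q,q/m)\subseteq I(\kappa,\alpha)$ and $1/q\le(1-q/m)^2/20$. The second statement gives $\beta\le\eta(1/q,q/m)$, which tends to $g(\alpha)$ as $q\to\infty$.\qed

\end{document}
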